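\documentclass{amsproc}
\usepackage{amssymb}

\title[A short proof of the decomposition of paths]
{A Short Proof of the Decomposition Theorem\\ for Finite Crystals and Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\geh}{\mathfrak{g}}
\newcommand{\et}[1]{\tilde{e}_{#1}}
\newcommand{\ft}[1]{\tilde{f}_{#1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pcl}{P_{cl}}
\newcommand{\pb}{\boldsymbol{p}}
\newcommand{\bb}{\boldsymbol{b}}
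\newcommand{\Path}{\mathcal{P}}
\newcommand{\PB}{\Path(\pb,B)}
\newcommand{\Ch}{\mathcal{C}^h}
\newcommand{\Cfin}{\mathcal{C}^{fin}}
\newcommand{\Bmin}{B_{\min}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\begin{abstract}
Hatayama, Koga, Kuniba, Okado and Takagi proved that the paths built from a
finite crystal, perfect or not, form a direct sum of highest weight crystals,
and deduced a criterion for this sum to be a tensor product. We give a short
proof of both results. The raising operators preserve a finite set of paths and
increase the affine weight, so they lead to a highest weight path. The
component of that path is then read off from finite truncations.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Hatayama, Koga, Kuniba,
Okado and Takagi \cite{HKKOT}. Let $\geh$ be an affine Lie algebra of rank
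greater than two and $B$ a finite crystal for $\geh$. A path is an element of
$\cdots\ot B\ot B$ that differs from a fixed reference path $\pb$ in finitely
many places. For perfect $B$, the set $\PB$ of paths is a single highest weight
crystal \cite{KMN}. For general $B$, Theorem 3.7 of \cite{HKKOT} gives
\begin{equation}\label{eq:intro-sum}
\PB\simeq\bigoplus_{p\in\PB_0}B(W(p)),
\end{equation}
where $\PB_0$ is the set of highest weight paths and $W(p)$ is the affine
weight, whose null root part is given by the energy. Theorem 3.13 of
\cite{HKKOT} then reduces an isomorphism
\begin{equation}\label{eq:intro-tensor}
\PB\simeq B(\la)\ot\Path(\pb^\dagger,B^\dagger)
\end{equation}
to a bijection between highest weight paths and restricted paths. Okado,
Schilling and Shimozono \cite{OSS} later used (\ref{eq:intro-sum}) to realize
tensor products of several highest weight crystals by paths.

Let us recall the original proof. It first verifies that $\PB$ is regular. It
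then shows that every path can be raised to a highest weight path, by induction
on the number of tensor factors still to be treated. For one factor it follows
\cite[Theorem 4.4.1]{KMN}: an infinite raising sequence would contain a cycle,
an auxiliary element of $B$ and the energy function exclude the color $0$ from
the cycle, and the null root forces that color to occur. A further step carries
the raising sequence past the remaining factors. Finally
\cite[Proposition 2.4.4]{KMN} is quoted to obtain (\ref{eq:intro-sum}).

In our proof one remark replaces the induction, the cycle argument and the
carrying step. The paths that agree with $\pb$ beyond the $N$-th factor form a
finite set stable under all $\et{i}$, and $\et{i}$ adds $\alpha_i$ to $W$.
Hence \emph{every} raising sequence stops. This requires no extra computation,
because the rule for $W$ is already part of the assertion that $\PB$ is a
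weighted crystal. Nor do we verify beforehand that $\PB$ is regular. Any given
word in the crystal operators can be evaluated in a truncation
$B(\mu)\ot B^{\ot N}$, and this identifies each component directly.

The ingredients have precedents. The rule for $W$ is stated at the start of the
proof in \cite{HKKOT}, and truncations are used there for rank two components.
Finite sets stable under the $\et{i}$ are the basis of the theory of crystals
with core of Kang and Kashiwara \cite{KK}. Proposition \ref{prop:component}
below is a form of \cite[Proposition 2.4.4]{KMN} and a special case of
\cite[Theorem 4.5 and its corollary]{KK}. We prove it in full, by the same
comparison of rank two components as in \cite{KK}. The closest precedent for
our use of the energy is due to Schilling and Tingley
\cite[Lemma 7.3, Proposition 8.1]{ST}; see also \cite[section 2]{LS}. They
decompose the product of $B(l\La_0)$ with finitely many Kirillov--Reshetikhin
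crystals by using the change of the total energy under $\et{0}$.

Our contribution is to combine these ideas into a direct proof of
(\ref{eq:intro-sum}) and of the criterion for (\ref{eq:intro-tensor}), for all
finite crystals and all reference paths (Theorems \ref{th:sum} and
\ref{th:main}). From \cite{HKKOT} we take only the setting. The only results
quoted in the proof are the basic facts (F1)--(F3) on crystal bases listed in
section \ref{subsec:crystals}.

\section{Crystals}

\subsection{Notation}
Let $I\ni0$ index the Dynkin diagram of $\geh$, and let $\alpha_i$, $h_i$,
$\La_i$, $\delta$, $c$ be the simple roots, simple coroots, fundamental
weights, null root and canonical central element. As in \cite{HKKOT}, the
coefficient of $\alpha_0$ in $\delta$ is taken to be $1$. Put
\[
\Pcl=\bigoplus_{i\in I}\Z\La_i,\qquad P=\Pcl\oplus\Z\delta,
\]
and identify $\Pcl$ with $P/\Z\delta$. The $\delta$-component of $\alpha_i$ is
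$\delta_{i0}\delta$. The sets of dominant weights are $P^+$ and $\Pcl^+$, and
$\mu\le\la$ means $\la-\mu\in\Pcl^+$.

Throughout we assume $\operatorname{rank}\geh=|I|>2$. This is the hypothesis of
\cite[Theorem 3.7]{HKKOT}, from which their Theorem 3.13 is deduced. It ensures
that the subalgebra $\geh_J$ attached to a two-element subset $J\subset I$ is
of finite type.

\subsection{Crystals and crystal bases}\label{subsec:crystals}
By a crystal we mean a set $X$ with locally nilpotent \emph{raising} and
\emph{lowering} operators $\et{i},\ft{i}$ ($i\in I$) on $X\sqcup\{0\}$, which
fix $0$ and satisfy $\ft{i}x=y\Leftrightarrow x=\et{i}y$ for $x,y\in X$. Let
$\veps_i(x)$ and $\vphi_i(x)$ be the largest exponents for which
$\et{i}^nx\ne0$ and $\ft{i}^nx\ne0$, respectively, and put
$\veps(x)=\sum_i\veps_i(x)\La_i$, $\vphi(x)=\sum_i\vphi_i(x)\La_i$. The crystal
is $P$-weighted (or $\Pcl$-weighted) if each $x$ has a weight in that lattice,
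equal to $\vphi(x)-\veps(x)$ modulo $\delta$, and $\et{i}$ adds $\alpha_i$ to
the weight. An element killed by all $\et{i}$ is a \emph{highest weight}
element, and $X_0$ is the set of these. The prefix ``$J$-'' indicates that only
the colors in $J\subset I$ are used.

Tensor products are described by the \emph{signature rule}. Fix $i$, and
replace each factor $x$ by $\veps_i(x)$ minus signs followed by $\vphi_i(x)$
plus signs. Cancel adjacent pairs $+-$ as long as possible; the order of
cancellation does not matter. The numbers of surviving minus and plus signs are
$\veps_i$ and $\vphi_i$ of the product. The operator $\et{i}$ acts on the
factor with the rightmost surviving minus, and $\ft{i}$ on the factor with the
leftmost surviving plus. If there is no such sign, the result is $0$. Weights
are added. In particular, when $\et{i}(x\ot y)\ne0$, the operator acts on $x$
if $\vphi_i(x)\ge\veps_i(y)$ and on $y$ otherwise.

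\begin{definition}[\cite{AK}]
A weighted crystal is \emph{regular} if, for every two-element subset
$J\subset I$, each $J$-component is isomorphic to the crystal of an irreducible
finite-dimensional $U_q(\geh_J)$-module.
\end{definition}

For $\la\in P^+$, let $B(\la)$ be the crystal of the integrable highest weight
$U_q(\geh)$-module of highest weight $\la$. We use the following standard
consequences of complete reducibility and of the existence, uniqueness and
tensor product theorems for crystal bases \cite{K}.
\begin{itemize}
\item[(F1)] $B(\la)$ has exactly one highest weight element $u_\la$. Every
element is obtained from $u_\la$ by lowering operators, and their number, the
\emph{depth}, depends only on the element. As a colored graph, $B(\la)$ is
determined by the numbers $\vphi_i(u_\la)=\langle h_i,\la\rangle$. The same
holds for $\geh_J$.
\item[(F2)] The crystals $B(\la)$, the crystal bases of finite-dimensional
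$U'_q(\geh)$-modules, and finite tensor products of these are regular.
\item[(F3)] $B(\la)\ot B(\nu)$ is a direct sum of crystals $B(\xi)$ with
$\xi\in P^+$.
\end{itemize}

\subsection{Category $\Cfin$}
The \emph{finite crystals} of \cite{HKKOT}, which form the category $\Cfin$,
are crystal bases $B$ of finite-dimensional $U'_q(\geh)$-modules subject to two
further conditions. We shall not need those conditions, apart from the fact
that $B$ comes with an energy function (section \ref{subsec:energy}). Such a
$B$ is a finite $\Pcl$-weighted crystal with $\langle c,\wt b\rangle=0$ for all
$b\in B$. The least value of $\langle c,\veps(b)\rangle$ is denoted by
$\lev B$, and the set of elements attaining it by $\Bmin$.

\subsection{Category $\Ch$}
The objects of $\Ch$ are the regular $P$-weighted crystals in which raising
operators lead from every element to a highest weight element. By (F1) and
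(F2), any direct sum of crystals $B(\la)$ is such an object. In the other
direction there is the following known fact.

\begin{proposition}[cf.\ \cite{KMN,KK}]\label{prop:component}
Let $x$ be a highest weight element of a regular crystal, and put
$\la=\vphi(x)$. Then the component of $x$ is isomorphic to $B(\la)$ as a
colored graph, with $x$ corresponding to $u_\la$.
\end{proposition}

\begin{proof}
Let the operators act on pairs entry by entry. Let $R_n$ be the set of pairs
with both entries nonzero that are obtained from $(x,u_\la)$ by $n$ lowering
operators. Put $R_{-1}=\emptyset$ and $R=\bigcup_nR_n$. The two entries of a
pair in $R$ have the same weight in $\Pcl$. We claim that
\begin{equation}\label{eq:R}
\et{i}R_n\subset R_{n-1}\cup\{(0,0)\}\qquad(i\in I,\ n\ge0).
\end{equation}
This is clear for $n=0$. Let $r=\ft{j}r'\in R_n$ with $r'\in R_{n-1}$, and take
a two-element set $J$ containing $i$ and $j$. By induction on $n$, raising
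operators with colors in $J$ lead from $r'$ to a pair $s\in R_m$, in $n-1-m$
steps, such that both entries of $s$ are $J$-highest. These entries have the
same weight, so by regularity their $J$-components are copies of one highest
weight crystal for $\geh_J$. Both entries of $r$ correspond to the same element
$z$ of this crystal, of depth $n-m$. Since $\et{i}z$ is $0$ or has depth
$n-m-1$, the pair $\et{i}r$ is $(0,0)$ or lies in $R_{n-1}$. This proves
(\ref{eq:R}).

By (\ref{eq:R}), the entries of a pair in $R$ have the same $\veps_i$, and
hence the same $\vphi_i$. Thus $R\cup\{(0,0)\}$ is stable under all operators,
and $R$ projects onto the component of $x$ and onto $B(\la)$. Suppose that
$r,r'\in R$ agree in one entry. A product of raising operators taking $r$ to
$(x,u_\la)$ takes $r'$ to a pair in $R$ with a highest weight entry. No pair in
$R_n$ with $n>0$ has such an entry, so $r'$ is also taken to $(x,u_\la)$, and
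$r=r'$. Therefore $R$ is the graph of an isomorphism.
\end{proof}

\section{Paths}

We now fix a finite crystal $B$, recall its paths, and prove the two theorems.

\subsection{Energy function}\label{subsec:energy}
An \emph{energy function} is a map $H:B\ot B\to\Z$ such that, whenever
$\et{i}(b\ot b')\ne0$,
\begin{equation}\label{eq:H}
H(\et{i}(b\ot b'))-H(b\ot b')=
\begin{cases}
\delta_{i0}&\text{if }\vphi_i(b)\ge\veps_i(b'),\\
-\delta_{i0}&\text{if }\vphi_i(b)<\veps_i(b').
\end{cases}
\end{equation}
It comes from the $R$-matrix \cite[section 4]{KMN}. Since the weight of a path
is defined through $H$, this function belongs to the data of the theorems, and
we fix it once and for all.

\subsection{Set of paths $\PB$}

\begin{definition}[\cite{HKKOT}]
A \emph{reference path} is a sequence $\pb=\cdots\ot\bb_2\ot\bb_1$ in $\Bmin$
with $\vphi(\bb_{j+1})=\veps(\bb_j)$ for all $j\ge1$. The set $\PB$ consists of
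the sequences $p=\cdots\ot p(2)\ot p(1)$ in $B$ with $p(j)=\bb_j$ for all large
$j$. The energy and the weight of such a \emph{path} are
\begin{align*}
E(p)&=\sum_{j\ge1}j\bigl(H(p(j+1)\ot p(j))-H(\bb_{j+1}\ot\bb_j)\bigr),\\
W(p)&=\vphi(\bb_1)+\sum_{j\ge1}(\wt p(j)-\wt\bb_j)-E(p)\delta.
\end{align*}
\end{definition}

For $N\ge0$ put $\mu_N=\vphi(\bb_{N+1})$ and
\[
F_N=\{p\in\PB\mid p(j)=\bb_j\text{ for all }j>N\}.
\]
These are finite sets, increasing with $N$, whose union is $\PB$. Define an
injective \emph{truncation} map
\[
\pi_N:F_N\longrightarrow B(\mu_N)\ot B^{\ot N},\qquad
p\longmapsto u_{\mu_N}\ot p(N)\ot\cdots\ot p(1),
\]
and put $\pi_N(0)=0$.

The operators act on paths by the signature rule. If $p\in F_N$, the plus signs
of $\bb_{j+1}$ cancel exactly the minus signs of $\bb_j$ for every $j>N$. What
remains of the factors beyond the $N$-th is a string of
$\langle h_i,\mu_N\rangle$ plus signs, all in the factor $N+1$. So the rule
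makes sense, and $p$ and $\pi_N(p)$ have the same surviving signs.

\begin{lemma}\label{lem:trunc}
Let $p\in F_N$.
\begin{itemize}
\item[(1)] $\et{i}p\in F_N\sqcup\{0\}$ and $\ft{i}p\in F_{N+1}\sqcup\{0\}$.
\item[(2)] If $w$ is a word of length at most $M-N$ in the operators
$\et{i},\ft{i}$, then $\pi_M(wp)=w\,\pi_M(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
No minus survives beyond the factor $N$, and no plus beyond the factor $N+1$.
This gives (1). By (1), the letters of $w$ act only on the factors
$1,\dots,M$, and there the signature rule gives the same result for a path and
for its image under $\pi_M$.
\end{proof}

Taking $M$ large in (2), we see that $\PB$ is a crystal, and that $\veps_i$ and
$\vphi_i$ count the surviving signs. In particular every $\pi_N$ preserves
$\veps$ and $\vphi$.

\begin{lemma}\label{lem:weight}
With the weight $W$, the crystal $\PB$ is $P$-weighted.
\end{lemma}

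\begin{proof}
Let $p\in F_N$. Since $\wt\bb_j=\mu_{j-1}-\mu_j$, we have
$W(p)\equiv\wt\pi_N(p)=\vphi(p)-\veps(p)$ modulo $\delta$.

Suppose that $\et{i}p\ne0$ and that $\et{i}$ acts on $p(k)$. A minus of $p(k)$
survives, so $\vphi_i(p(k+1))<\veps_i(p(k))$. If $k>1$, all minus signs of
$p(k-1)$ are cancelled. No cancellation crosses a surviving sign, so
$\vphi_i(p(k))\ge\veps_i(p(k-1))$. Thus $\et{i}$ acts on $p(k)$ in both
neighboring pairs, and (\ref{eq:H}) gives
\[
E(\et{i}p)-E(p)=-k\,\delta_{i0}+(k-1)\,\delta_{i0}=-\delta_{i0}.
\]
Meanwhile $\wt p(k)$ increases by $\alpha_i-\delta_{i0}\delta$. Hence
$W(\et{i}p)=W(p)+\alpha_i$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{HKKOT}}]\label{th:sum}
There is an isomorphism of $P$-weighted crystals
\[
\PB\simeq\bigoplus_{p\in\PB_0}B(W(p)).
\]
In particular, $\PB$ belongs to $\Ch$.
\end{theorem}

\begin{proof}
Start from any $p\in F_N$ and apply raising operators as long as one of them
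gives a nonzero result. We stay in the finite set $F_N$ by Lemma
\ref{lem:trunc}. No path occurs twice, because each step adds a simple root to
$W$, and the simple roots are linearly independent in $P$. So we arrive at a
highest weight path $p^+\in F_N$. Put $\nu=W(p^+)\in P^+$.

For every $M\ge N$, the element $\pi_M(p^+)$ of the regular crystal
$B(\mu_M)\ot B^{\ot M}$ is of highest weight, with the same $\vphi$ as $p^+$.
By Proposition \ref{prop:component}, its component is a copy of $B(\nu)$. Given
words $w,w'$ in the operators, Lemma \ref{lem:trunc} (2) with $M$ large
therefore shows that
\[
wp^+=0\iff wu_\nu=0,\qquad wp^+=w'p^+\iff wu_\nu=w'u_\nu.
\]
Hence $wu_\nu\mapsto wp^+$ is an isomorphism of $B(\nu)$ onto the component of
$p$. It preserves weights by Lemma \ref{lem:weight}. By (F1), $p^+$ is the only
highest weight path in this component.
\end{proof}

\begin{remark}
(i) The last assertion of the theorem does not even need Proposition
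\ref{prop:component}. The first paragraph of the proof gives the raising
property. Regularity follows by running the whole proof with two colors only,
and for two colors the proposition is just the definition of regularity.

(ii) The condition $\bb_j\in\Bmin$ has not been used, so the extension noted in
\cite[Remark 3.8]{HKKOT} is covered as well.
\end{remark}

\subsection{Restricted paths}
Let $\la\in\Pcl^+$. To a path $p$ attach the weights $\la_j(p)$ ($j\ge0$)
determined by $\la_j(p)=\la+\mu_j$ for large $j$ and
$\la_{j-1}(p)=\la_j(p)+\wt p(j)$. Following \cite{DJO,HKKOT}, the set of
\emph{restricted} paths is
\[
\Path^{(\la)}(\pb,B)=\{p\in\PB\mid\veps(p(j))\le\la_j(p)\text{ for all }j\ge1\}.
\]

\begin{proposition}\label{prop:restricted}
$(B(\la)\ot\PB)_0=u_\la\ot\Path^{(\la)}(\pb,B)$.
\end{proposition}

\begin{proof}
Let $v\in B(\la)$ and $p\in F_N$. Then $v\ot p$ is of highest weight exactly
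when, for each $i$, all minus signs of
$v\ot u_{\mu_N}\ot p(N)\ot\cdots\ot p(1)$ cancel. Those of $v$ cannot cancel,
so $v$ must be $u_\la$. Now read from left to right. If all minus signs to the
left of $p(j)$ have cancelled, then $\langle h_i,\la_j(p)\rangle$ plus signs
remain there. They cancel all minus signs of $p(j)$ if and only if
$\veps_i(p(j))\le\langle h_i,\la_j(p)\rangle$. For $j>N$ this inequality is
automatic, since $\veps(p(j))=\mu_j$ and $\la_j(p)=\la+\mu_j$.
\end{proof}

The case $\la=0$ makes the index set in Theorem \ref{th:sum} explicit.

\begin{corollary}\label{cor:hw}
A path $p$ lies in $\PB_0$ if and only if $p(j)\in\Bmin$ and
$\vphi(p(j+1))=\veps(p(j))$ for all $j$.
\end{corollary}

\begin{proof}
These conditions make all minus signs cancel. Conversely, let $p\in\PB_0$ and
$\la=0$. Then $\veps(p(j))\le\la_j(p)$, while
$\langle c,\la_j(p)\rangle=\lev B\le\langle c,\veps(p(j))\rangle$. As
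$\langle c,\La_i\rangle>0$ for all $i$, we get $\veps(p(j))=\la_j(p)$ and
$p(j)\in\Bmin$. Finally,
$\vphi(p(j+1))=\la_{j+1}(p)+\wt p(j+1)=\la_j(p)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.13]{HKKOT}}]\label{th:main}
Consider two sets of paths $\PB$ and $\Path(\pb^\dagger,B^\dagger)$, and let
$\la\in\Pcl^+$. Suppose that $p\mapsto p^\dagger$ is a bijection from $\PB_0$
onto $\Path^{(\la)}(\pb^\dagger,B^\dagger)$ with $W(p)=\la+W(p^\dagger)$. Then
\[
\PB\simeq\bigoplus_{p\in\PB_0}B(W(p))\simeq
B(\la)\ot\Path(\pb^\dagger,B^\dagger)
\]
as $P$-weighted crystals, and the highest weight elements correspond by
$p\leftrightarrow u_\la\ot p^\dagger$.
\end{theorem}

\begin{proof}
The first isomorphism is Theorem \ref{th:sum}. By the same theorem and (F3),
$B(\la)\ot\Path(\pb^\dagger,B^\dagger)$ is a direct sum of highest weight
crystals, one for each of its highest weight elements. By Proposition
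\ref{prop:restricted} these elements are the $u_\la\ot p^\dagger$ with
$p\in\PB_0$, and their weights are $\la+W(p^\dagger)=W(p)$.
\end{proof}

\section{Examples}

Bijections to which Theorem \ref{th:main} applies are constructed in
\cite[section 4]{HKKOT} for $C_n^{(1)}$ and $A_{n-1}^{(1)}$. We use the same
two types to show why our argument needs both the finite sets $F_N$ and the
weight $W$. Nothing in this section is used in the proofs above.

\subsection{Example 1}
Let $\geh=C_n^{(1)}$ with $n\ge2$, and let
$B=B^{1,1}=\{1<\cdots<n<\ol{n}<\cdots<\ol{1}\}$. Here
\[
\veps(k)=\vphi(\ol{k})=\La_{k-1},\qquad\vphi(k)=\veps(\ol{k})=\La_k,
\]
and $H(b\ot b')$ is $1$ for $b\ge b'$ and $0$ for $b<b'$. Take
$\pb=\cdots\ot1\ot\ol{1}\ot1\ot\ol{1}$. Let $p_m$ be obtained from $\pb$ by
replacing its rightmost $2nm$ factors with $m$ copies of
$1\ot\cdots\ot n\ot\ol{n}\ot\cdots\ot\ol{1}$. By Corollary \ref{cor:hw}, $p_m$
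is a highest weight path, and
\[
E(p_m)=\sum_{k=1}^{m}2nk-\sum_{k=1}^{nm}2k=-n(n-1)m^2.
\]
Thus $B(\La_0+n(n-1)m^2\delta)$ is a summand of $\PB$ for every $m\ge0$. The
weights of $\PB$ have no upper bound, so the growth of $W$ alone would not stop
a raising sequence.

\subsection{Example 2}
Let $\geh=A_{n-1}^{(1)}$ with $n\ge3$, and let $B=B^{1,l}$. Its elements are
the tuples $(a_0,\dots,a_{n-1})$ of nonnegative integers with sum $l$, and
$\veps$ sends such a tuple to $\sum_ia_i\La_i$. Since $\veps$ is injective,
Corollary \ref{cor:hw} gives $\PB_0=\{\pb\}$. Theorem \ref{th:sum} becomes the
path realization $\PB\simeq B(\mu_0)$ of \cite{KMN}.

Now take $\la\in\Pcl^+$ with $\langle c,\la\rangle<l$. The regular crystal
$B(\la)\ot B$ contains the finite set $u_\la\ot B$, which is stable under the
raising operators. Yet it has no highest weight element, because
$\veps(b)\le\la$ is impossible. This is one of the crystals with core of
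\cite{KK}. So finiteness alone does not stop a raising sequence either: one
also needs the lift of the weights from $\Pcl$ to $P$ given by Lemma
\ref{lem:weight}.

\begin{thebibliography}{HKKOT}

\bibitem[AK]{AK}
T.~Akasaka and M.~Kashiwara,
\emph{Finite-dimensional representations of quantum affine algebras},
Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 839--867.

\bibitem[DJO]{DJO}
E.~Date, M.~Jimbo and M.~Okado,
\emph{Crystal base and $q$-vertex operators},
Comm. Math. Phys. \textbf{155} (1993), 47--69.

\bibitem[HKKOT]{HKKOT}
G.~Hatayama, Y.~Koga, A.~Kuniba, M.~Okado and T.~Takagi,
\emph{Finite crystals and paths},
Adv. Stud. Pure Math. \textbf{28} (2000), 113--132; arXiv:math/9901082.

\bibitem[K]{K}
M.~Kashiwara,
\emph{On crystal bases of the $q$-analogue of universal enveloping algebras},
Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[KK]{KK}
S.-J.~Kang and M.~Kashiwara,
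\emph{Quantized affine algebras and crystals with core},
Comm. Math. Phys. \textbf{195} (1998), 725--740. Numbering as in
arXiv:q-alg/9710008, where the core is called the head.

\bibitem[KMN]{KMN}
S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima and
A.~Nakayashiki,
\emph{Affine crystals and vertex models},
Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992), 449--484.

\bibitem[LS]{LS}
C.~Lenart and T.~Scrimshaw,
\emph{On higher level Kirillov--Reshetikhin crystals, Demazure crystals, and
related uniform models}, arXiv:1809.02908.

\bibitem[OSS]{OSS}
M.~Okado, A.~Schilling and M.~Shimozono,
\emph{A tensor product theorem related to perfect crystals},
J. Algebra \textbf{267} (2003), 212--245; arXiv:math/0111288.

\bibitem[ST]{ST}
A.~Schilling and P.~Tingley,
\emph{Demazure crystals, Kirillov--Reshetikhin crystals, and the energy
function}, Electron. J. Combin. \textbf{19} (2012), no.~2, Paper 4;
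arXiv:1104.2359.

\end{thebibliography}

\end{document}
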